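\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\LL{{\mathcal L}}
\newcommand\TT{{\mathcal T}}
\newcommand\JJ{{\mathcal J}}
\newcommand\pr{\operatorname{pr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Bilipschitz classification of normal surface singularities]
{Short loops and the inner bilipschitz classification of normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birbrair, Neumann and Pichon classified normal complex surface germs up to inner bilipschitz homeomorphism. Their invariant consists of a decomposition of the link, a foliation class on each thin zone, and a rational rate for each piece. We give a short proof of their theorem.

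Polar coordinates on a resolution put the inner metric in the form $dr^2+r^2d\theta^2+d\rho^2+\rho^2g$, where $\rho=r^q$ and $q$ is a function on the link. Once solid tori have been absorbed, $\rho$ is the scale at which loops in the thin part cease to be locally contractible. Every bilipschitz homeomorphism therefore preserves $\rho$ up to a bounded factor, and the whole decomposition is recovered from the level sets of $q$.
\end{abstract}
\maketitle

\section{Introduction}

Mostowski's work \cite{Mo} shows that the Lipschitz geometry of complex singularities has no continuous moduli. For normal surface germs with their inner metric, an explicit complete invariant was found by Birbrair, Neumann and Pichon \cite{BNP}. This paper gives a simpler proof of their classification.

Let $(X,0)\subset(\C^n,0)$ be a normal complex surface germ. Its \emph{inner metric} measures lengths of paths in $X$. The word ``bilipschitz'' will refer to this metric, and homeomorphisms are not assumed to be subanalytic.

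The link $M$ of $X$ is divided into thick and thin zones. A generic linear form fibers each thin zone over the circle. Cutting the thin zones into their JSJ pieces and inserting certain special annular pieces $T^2\times I$ gives a decomposition of $M$ into Seifert manifolds $M_\nu$, each with a rate $q_\nu$. We recall the construction in Section \ref{sec:decomp}. As in \cite{BNP}, the \emph{homotopy class of the foliation} by fibers of a thin zone means the primitive integral cohomology class, up to sign, of which the class of the fibration is a multiple.

\begin{theorem}[Classification Theorem, {\cite[Theorem 1.9]{BNP}}]\label{th:main}
Two normal complex surface germs are bilipschitz homeomorphic if and only if some homeomorphism between their links preserves:
\begin{enumerate}
\item the decomposition into the Seifert manifolds $M_\nu$, and the thick-thin decomposition which it refines;
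\item the homotopy class of the foliation of each thin zone;
\item the rates $q_\nu$.
\end{enumerate}
The rates are rational numbers $\ge1$. They equal $1$ exactly on the thick zones, and adjacent pieces have different rates.
\end{theorem}

The proof in \cite{BNP} has two halves. The first builds a metric model of $X$. It controls a generic plane projection near its polar curve and lifts a carrousel decomposition of the discriminant. The second proves that the data are invariants. It uses the uniqueness of the thick-thin decomposition and the fact that certain short loops are essential in the whole link, which takes a case analysis when the fundamental group is finite. The later accounts known to us follow this route \cite{Pi} or take the theorem as an input \cite{FP,Ch}.

We use none of these ingredients. The model is read off a resolution (Section \ref{sec:equiv}). For invariance we only need short loops to be essential in the thin part, which is immediate because they lie in the fibers of a fibration. This is enough to show that the function $\rho$ of the abstract is preserved \emph{pointwise}, up to a bounded factor (Proposition \ref{prop:rho}). One application of Waldhausen's theorem then recovers the thick zones, the JSJ pieces, the special annular pieces and the rates together (Section \ref{sec:inv}).

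Proposition \ref{prop:rho} and its use are the main new points. Several other ideas are borrowed. The model metrics and the two amalgamation moves are those of \cite[Sections 11 and 13]{BNP}, rewritten as one formula. Lemma \ref{le:HP} is the normal form of Hsiang--Pati and Nagase \cite{HP,Na}, in the logarithmic language of \cite{PS,BBGM}. The rates were studied as a function on the dual graph by Belotto da Silva, Fantini and Pichon \cite{BFP}, who suggested using logarithmic Fitting ideals for this purpose. Lemma \ref{le:min} is known from their work, and we reprove it by an area estimate. Cherik defines rates by orders of $2$-forms, as we do; see \cite{Ch}. Short loops as obstructions go back to \cite{BFN}, and the analogy with the Margulis decomposition is drawn in \cite[Sections 1 and 8]{BNP}. Related ways of detecting exponents by topology at small scales appear in \cite{NP,FHP}.

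Two comments on scope are needed. First, the thick-thin decomposition in Theorem \ref{th:main} is the one constructed in \cite[Section 2]{BNP}. Its characterization by minimality \cite[Theorem 1.6]{BNP} is a separate result, which we neither use nor reprove. Second, a special annular piece is one whose rate exceeds the rates of both its neighbors, as in \cite[Lemma 13.2]{BNP} and the proof given there. Section 10 of \cite{BNP} also describes these pieces by means of the polar curve. We show in Section \ref{sec:example} that this description is not equivalent, since it can add pieces with no metric meaning.

We write $A\asymp B$ if two functions, or two quadratic forms, are each bounded by a constant multiple of the other. All estimates are understood near the singular point.

\section{Construction of the decomposition}\label{sec:decomp}

Let $\mathfrak m$ be the maximal ideal of $(X,0)$. A resolution on which $\mathfrak m$ becomes locally principal maps to $\mathbb P^{n-1}$. The exceptional curves not contracted by this map are the \emph{$\LL$-curves}. Let $\Gamma$ be the dual graph of the minimal good resolution on which $\mathfrak m$ is locally principal and the $\LL$-curves are disjoint.

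The vertices of $\LL$-curves are the \emph{$\LL$-nodes}, and there is at least one. Any other vertex of positive genus or of valency $\ge3$ is a \emph{$\TT$-node}. The rest of $\Gamma$ consists of chains. We call a chain a \emph{bamboo} if it has a free end, and a \emph{string} if both ends are attached to nodes. An edge between two nodes also counts as a string. By minimality, the curves in a bamboo have self-intersection $\le-2$.

The link $M$ is the plumbed manifold of $\Gamma$. A node $\nu$ together with its bamboos gives a Seifert manifold $M_\nu$, with one exceptional fiber for each bamboo. A string gives a copy of $T^2\times I$. The \emph{thick zones} are the $M_\nu$ of the $\LL$-nodes, and the \emph{thin zones} are the closures of the components of their complement. The $M_\nu$ of the $\TT$-nodes are the JSJ pieces of the thin zones, except that a thin zone without a $\TT$-node is just $T^2\times I$ (see \cite{Ne}).

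We next define the rates. Let $z_1,\dots,z_n$ be the coordinates of $\C^n$. On a good resolution with exceptional divisor $E$, the forms $dz_i\wedge dz_j$ generate a subsheaf $\JJ\cdot\Omega^2(\log E)$, where $\JJ$ is an ideal with zero set $E$. Blowing up a point of $E$ replaces $\JJ$ by its pullback times a locally principal ideal. So by further point blow-ups we reach a resolution $\widetilde X\to X$ on which $\JJ$ is locally principal too. Let $\widetilde\Gamma$ be its graph. For each vertex $\nu$ of $\widetilde\Gamma$ define $m_\nu$ and the rational \emph{rate} $q_\nu$ by
\[
m_\nu=\operatorname{ord}_{E_\nu}\mathfrak m,\qquad
m_\nu(1+q_\nu)=\operatorname{ord}_{E_\nu}\JJ .
\]

The graph $\widetilde\Gamma$ arises from $\Gamma$ by subdividing edges and attaching trees. We will see that along each subdivided string, end nodes included, the rates either are strictly monotone or rise strictly to an interior maximum and then fall strictly. In the second case the string contributes a \emph{special annular piece} $T^2\times I$, whose rate is this maximum. In the first case it contributes only a gluing torus. The special annular pieces and the $M_\nu$ of the nodes form the decomposition of Theorem \ref{th:main}.

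Finally, fix a generic linear form $\zeta$. The strict transform of $\{\zeta=0\}$ meets $E$ only at finitely many smooth points of $E$, all on $\LL$-curves. At every other point of $E$, the function $\zeta$ generates $\mathfrak m\mathcal O_{\widetilde X}$. The fibration of the thin zones is $\arg\zeta$.

Our proof works for any choice of $\widetilde X$ and $\zeta$, so it also shows that the data do not depend on these choices.

\section{The bilipschitz model}\label{sec:model}

Besides the smoothing of homeomorphisms in dimensions $\le3$, we use three classical facts of topology. All manifolds in them are compact, connected and orientable.
\begin{enumerate}
\item[(T1)] A homotopy equivalence between Seifert manifolds with nonempty boundary, which restricts to a homeomorphism of the boundaries, is homotopic to a homeomorphism relative to the boundary. This is \cite[Theorem 6.1]{Wa}, except for solid tori, where it is elementary.
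\item[(T2)] Two homotopic fibrations over $S^1$ of a torus, or of a $3$-manifold with nonempty boundary, differ by a diffeomorphism isotopic to the identity (\cite{Wa}; see also \cite{LB} and \cite[Section 4]{EN}).
\item[(T3)] Two closed Seifert manifolds are homeomorphic if their cones are homeomorphic as germs at the vertex. Indeed, they are then h-cobordant (see \cite[Section 2]{FP}), and \cite[Theorem 1.4]{Tu} applies.
\end{enumerate}
The last fact is needed only when there is no thin zone.

\begin{definition}\label{def:weighted}
A \emph{weighted manifold} is a closed connected orientable $3$-manifold $M$ with the following structure.
\begin{enumerate}
\item Finitely many disjoint \emph{collars} $T^2\times[0,1]$, with interval coordinate $s$. The closures of the components of their complement are the \emph{pieces}.
\item A continuous function $q\colon M\to\R$ with minimum $1$, constant on each piece and equal to a strictly increasing affine function of $s$ on each collar. Its value on a piece is the \emph{rate} of the piece. A piece is \emph{thick} if its rate is $1$ and \emph{thin} otherwise.
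\item A smooth map $\theta\colon Z\to\R/2\pi\Z$, where $Z$ is the closure of $\{q>1\}$. It is independent of $s$ on each collar, and it is a fibration on each thin piece and on each torus $T^2\times\{s\}$. The components of $Z$ are the \emph{thin zones}.
\end{enumerate}
Two pieces joined by a collar are \emph{neighbors}. We call $M$ \emph{reduced} if all pieces are Seifert fibered, no thin piece is a solid torus, and no piece $T^2\times I$ has one neighbor of smaller rate and one of larger rate.
\end{definition}

On each collar there are angular coordinates $(t,\psi)$ with $\theta=kt$ for an integer $k\ge1$. We can enlarge the collar into the adjacent pieces to a product $T^2\times[-1,2]$ on which this formula still holds, extending $\theta$ if one of the pieces is thick. We always glue along such product neighborhoods, so that $\theta$ stays smooth.

\begin{definition}
Choose a Riemannian metric $g$ on $M$ and a small $\epsilon>0$. On $(0,\epsilon]\times M$, with first coordinate $r$, put
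\begin{equation}\label{eq:G}
\rho=r^q,\qquad G=dr^2+r^2d\theta^2+d\rho^2+\rho^2g .
\end{equation}
On thick pieces we omit the term $r^2d\theta^2$, which would be dominated by $\rho^2g$. The \emph{model} $\widehat M$ is the completion of the resulting length space, regarded as a germ at $r=0$.
\end{definition}

Radial paths from level $r$ towards $0$ have length $\asymp r$, and the level $r$ has diameter $O(r)$. So the completion adds one point $0$, and $d(\,\cdot\,,0)\asymp r$. The functions $r$ and $\rho$ are $1$-Lipschitz. Changing $g$, or multiplying $d\theta$ by a nonzero constant on a thin zone, changes $G$ only by a bounded factor.

\begin{lemma}[Flat coordinates]\label{le:flat}
For small $\epsilon$, each of the following maps to $\C^2$ pulls the euclidean metric back to a metric $\asymp G$.
\begin{enumerate}
\item Let $T^2\times[a,b]\subset M$ be a region on which $\theta=kt$ and $q$ is a nondecreasing piecewise affine function of $s$. Let $\lambda(s)>0$ be continuous and piecewise affine, and strictly decreasing wherever $q$ is constant. The map is $(re^{it},\lambda\rho e^{i\psi})$. It is a homeomorphism onto
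\[
\{(y_1,y_2):0<|y_1|\le\epsilon,\ \ \lambda(b)|y_1|^{q(b)}\le|y_2|\le\lambda(a)|y_1|^{q(a)}\}.
\]
\item Let $(t,w)$, with $w\in\C$, be coordinates on a compact part of a piece, with $\theta=kt$ if the piece is thin. The map is $(re^{it},\rho w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) put $\sigma=\lambda\rho$. For small $r$ the derivative
\[
\partial_s\sigma=\rho\,(\partial_s\lambda+\lambda\,\partial_sq\,\log r)
\]
is negative, and $|\partial_s\sigma|\asymp\rho+|\partial_s\rho|$. Since $\partial_r\sigma$ and $\partial_r\rho$ are bounded, we get $dr^2+d\sigma^2\asymp dr^2+d\rho^2+\rho^2ds^2$. Hence $G\asymp dr^2+r^2dt^2+d\sigma^2+\sigma^2d\psi^2$, as required. For (2), note that $|d(\rho w)-\rho\,dw|=O(|dr|)$.
\end{proof}

\begin{lemma}[Amalgamation]\label{le:moves}
The following changes to a weighted manifold preserve the bilipschitz type of its model.
\begin{enumerate}
\item If a thin piece is a solid torus and its neighbor has smaller rate, add the piece and its collar to that neighbor.
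\item If a piece $T^2\times I$ has one neighbor of smaller rate and one of larger rate, replace the piece and its two collars by a single collar.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q_0$ be the rate of the neighbor. By (T2) the piece is $S^1\times D^2$ with $\theta=kt$. Use its boundary coordinates $(t,\psi)$ on the collar. The two maps of Lemma \ref{le:flat}, with $\lambda=1$, together send the part of the model over the piece and the collar onto $\{|y_2|\le|y_1|^{q_0}\}$. After the change this region of $M$ is a solid torus of constant rate $q_0$, and map (2) has the same image. The two identifications agree over the boundary of the region. So they give a bilipschitz homeomorphism which extends by the identity.

(2) By (T2) the piece and its collars form a product $T^2\times[0,3]$ with $\theta=kt$. Apply Lemma \ref{le:flat}(1) before the change with $\lambda(0)=\lambda(3)=1$ and $\lambda$ strictly decreasing on $[1,2]$. Apply it after the change with $\lambda=1$. Again the two maps have the same image and agree over the boundary.
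\end{proof}

Cutting $M$ along one torus $T^2\times\{s\}$ in each collar gives a decomposition into copies of the pieces, well defined up to isotopy. Two weighted manifolds are \emph{equivalent} if some homeomorphism $\Phi\colon M\to M'$ preserves these decompositions and their rates, and the classes of $\theta$ and $\theta'\circ\Phi$ are proportional on each thin zone. This is the relation in Theorem \ref{th:main}.

\begin{proposition}\label{prop:suff}
Equivalent weighted manifolds have bilipschitz homeomorphic models.
\end{proposition}

\begin{proof}
By \eqref{eq:G} it suffices to find a homeomorphism $\Phi$ which is a diffeomorphism on each piece and each collar, and satisfies $q'\circ\Phi=q$ and $\theta'\circ\Phi=\theta$.

We may assume that the given equivalence $\Phi$ is a diffeomorphism taking collars to collars. On each thin zone, divide $\theta$ and $\theta'$ by suitable integers so that their classes are primitive and correspond under $\Phi$. Then $\theta'\circ\Phi=\theta+\varphi$ for a function $\varphi\colon Z\to\R$, which we follow continuously through isotopies of $\Phi$.

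Let $P$ be a thin piece or a boundary torus of $Z$. By (T2), an isotopy of $\Phi|_P$ makes $\varphi$ constant on $P$. Composing with the flow of a vector field on $P$ which lifts $\partial/\partial\theta$ and is tangent to $\partial P$, we make this constant zero. These isotopies extend to isotopies of $M$ which preserve the pieces and are supported near $P$. So we may assume that $\varphi=0$ on every such $P$.

It remains to redefine $\Phi$ on each collar. Its restrictions $\Phi_0,\Phi_1$ to the two ends are homotopic diffeomorphisms of tori. Since $\varphi$ vanishes at both ends, the net change of $\theta'$ along each track of the homotopy is zero. Thus, in coordinates on the target torus with $\theta'=kt$,
\[
\Phi_1\Phi_0^{-1}(t,\psi)=(t,\psi+\eta(t,\psi)),
\]
where $\eta$ is a real function on the torus and $1+\partial_\psi\eta>0$. The maps $\chi_s(t,\psi)=(t,\psi+s\eta(t,\psi))$ are diffeomorphisms for $0\le s\le1$. Replace $\Phi$ on the collar by $(p,s)\mapsto(\chi_s\Phi_0(p),s)$.
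\end{proof}

\section{From the resolution to the model}\label{sec:equiv}

We return to $\widetilde X$. Write $g_X=\sum|dz_i|^2$. In local coordinates with $E=\{u=0\}$ or $E=\{uv=0\}$, let $g_{\log}$ denote $|du/u|^2+|dv|^2$ or $|du/u|^2+|dv/v|^2$ respectively.

\begin{lemma}\label{le:HP}
Let $p\in E$. Let $\ell$ be a linear form generating $\mathfrak m\mathcal O_{\widetilde X}$ at $p$, and let $b$ be a local equation of $\sum m_\nu q_\nu E_\nu$. Then near $p$
\begin{equation}\label{eq:HP}
g_X\asymp|d\ell|^2+|b|^2g_{\log}.
\end{equation}
Moreover $q_\nu\ge1$, with equality exactly for $\LL$-curves, and adjacent vertices of $\widetilde\Gamma$ have different rates.
\end{lemma}

\begin{proof}
The form $d\ell/\ell$ has nonzero residues, so it belongs to a local frame $(d\ell/\ell,\eta)$ of $\Omega^1(\log E)$. The functions $w_i=z_i/\ell$ are holomorphic, so
\[
dz_i=w_i\,d\ell+\ell\,dw_i=a_i\,d\ell+b_i\eta
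\]
with $a_i,b_i$ holomorphic and $b_i$ divisible by $\ell$. Since $d\ell$ is a linear combination of the $dz_i$, the $dz_i$ generate the same module as $d\ell$ and the $b_i\eta$. Hence $\JJ=\ell\cdot(b_1,\dots,b_n)$, that is, $(b_1,\dots,b_n)=(b)$. So $\ell$ divides $b$, which gives $q_\nu\ge1$, and the module is generated by $d\ell$ and $b\eta$. Thus $g_X\asymp|d\ell|^2+|b\eta|^2$. Adding the dominated term $|b\,d\ell/\ell|^2$ gives \eqref{eq:HP}.

At a general point of $E_\nu$ take $\ell=u^{m_\nu}$ and $\eta=dv$. Then $b_i=\ell\,\partial_vw_i$. So $q_\nu=1$ if and only if some $w_i$ is nonconstant on $E_\nu$, which means that $E_\nu$ is an $\LL$-curve.

At a double point take $\ell=u^mv^{m'}$ and $b=u^{mq}v^{m'q'}$. Computing $(d\ell/\ell)\wedge dz_i$ shows that the ideal $(b)$ is generated by the functions $Dz_i$, where $D=mv\partial_v-m'u\partial_u$. One of them is therefore a unit times $b$, and so contains the monomial $b$. But $D$ acts diagonally on monomials, and $Db=mm'(q'-q)b$. Hence $q\ne q'$.
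\end{proof}

Plumbing along $\widetilde\Gamma$ divides the link into circle bundles $N_\nu$, one for each vertex, and collars, one for each edge.

\begin{proposition}\label{prop:polar}
With pieces $N_\nu$, rates $q_\nu$ and $\theta=\arg\zeta$, the link is a weighted manifold whose model is bilipschitz homeomorphic to $(X,0)$. After rescaling $\zeta$, the homeomorphism satisfies $\zeta=re^{i\theta}$ over the thin zones.
\end{proposition}

\begin{proof}
Around the double points of $E$ choose disjoint small closed bidiscs in which $\zeta=u^mv^{m'}$, such that $|\zeta|$ has the same maximum on all of them. After rescaling $\zeta$ and the coordinates, they are unit bidiscs. Define $r$ by
\[
r^2=|\zeta|^2+\chi\sum|z_i|^2 .
\]
Here $\chi\ge0$ is a smooth function on $\widetilde X$ which is positive at the points where the strict transform of $\{\zeta=0\}$ meets $E$, and is supported close to these points. We describe $\{0<r\le\epsilon\}$ inside and outside the bidiscs.

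\emph{Inside a bidisc.} Let $q_0<q_1$ be the rates of $\{u=0\}$ and $\{v=0\}$. Define $s\in[0,1]$ by
\[
|u|^m=r^{1-s},\qquad|v|^{m'}=r^s .
\]
Then $(r,\arg u,\arg v,s)$ identifies the region with $(0,\epsilon]\times T^2\times[0,1]$. We have $\theta=m\arg u+m'\arg v$, and $|b|=r^q=\rho$ with $q=(1-s)q_0+sq_1$. Since $q_0\ne q_1$, the pair $(\log r,\log\rho)$ is an invertible linear function of $(\log|u|,\log|v|)$. Hence
\[
g_{\log}\asymp(dr/r)^2+(d\rho/\rho)^2+g_{T^2}.
\]
Now \eqref{eq:HP} with $\ell=\zeta$ gives $g_X\asymp dr^2+r^2d\theta^2+d\rho^2+\rho^2g_{T^2}$. This is $\asymp G$, because the identity $d\rho/\rho=q\,dr/r+(q_1-q_0)\log r\,ds$ shows that $\rho|ds|=O(|dr|+|d\rho|)$.

\emph{Outside the bidiscs, near $E_\nu$.} Pass to polar coordinates normal to $E_\nu$, that is, to the real oriented blow-up. We get a manifold with corners, whose face over $E_\nu$ is $N_\nu$ and whose other faces are the sides $|v|=1$ of the bidiscs. Here $u$ denotes a local equation of $E_\nu$. The function $\tau=r^{1/m_\nu}$ is locally $|u|$ times a smooth positive function. If $q_\nu>1$, then $\theta$ is locally $m_\nu\arg u$ plus a smooth function of $(u,v)$. In that case $\theta$ fibers $N_\nu$, and $d\tau$ and $d\theta$ are independent near $N_\nu$.

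A partition of unity gives a vector field $\xi$ with $\xi\tau=1$, equal to $\partial/\partial|u|$ along the sides, and with $\xi\theta=0$ if $q_\nu>1$. Its flow identifies the region with $(0,\epsilon]\times N_\nu$, compatibly with the coordinates in the bidiscs.

The module generated by $d\tau/\tau$ and the smooth $1$-forms has two local bases. One consists of the real and imaginary parts of $du/u$ and $dv$. The other consists of $d\tau/\tau$ and a coframe of $N_\nu$. By compactness, $g_{\log}\asymp(dr/r)^2+g$. Also $|b|\asymp r^{q_\nu}$. If $q_\nu>1$, then \eqref{eq:HP} with $\ell=\zeta$ gives $g_X\asymp dr^2+r^2d\theta^2+r^{2q_\nu}g$. If $q_\nu=1$, then \eqref{eq:HP} gives $g_X\asymp r^2g_{\log}\asymp dr^2+r^2g$. In both cases $g_X\asymp G$.

We have obtained a piecewise smooth homeomorphism which changes the lengths of paths by a bounded factor. It is therefore bilipschitz.
\end{proof}

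\begin{lemma}\label{le:min}
Every vertex $\nu$ of $\widetilde\Gamma$ with $q_\nu>1$ has a neighbor of smaller rate.
\end{lemma}

\begin{proof}
Otherwise all its neighbors have larger rate. Let $F_r$ be the part of the complex curve $X\cap\{\zeta=r\}$ lying over $N_\nu$ and the adjacent collars. By Proposition \ref{prop:polar}, its area is at least $c\,r^{2q_\nu}$ for some $c>0$, and its boundary consists of a fixed number of circles of length $o(r^{q_\nu})$.

By Stokes' theorem the area equals $\frac i2\int_{\partial F_r}\sum z_j\,d\bar z_j$. On each boundary circle we may subtract from $z_j$ its value at one point of the circle. So each circle contributes at most the square of its length. The area is thus $o(r^{2q_\nu})$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:reduced}
The decomposition of Section \ref{sec:decomp}, with its gluing tori thickened to collars, is a reduced weighted manifold. Its model is bilipschitz homeomorphic to $(X,0)$.
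\end{proposition}

\begin{proof}
Let the \emph{core} of $\widetilde\Gamma$ consist of the nodes of $\Gamma$ and the subdivided strings. The rest of $\widetilde\Gamma$ consists of trees which hang from the core and contain no $\LL$-curve. Blowing up a smooth point of $E$ splits a solid torus off a piece, and blowing up a double point inserts a piece $T^2\times I$ into a collar. So by induction on the number of blow-ups:
\begin{itemize}
\item each edge outside the core cuts off a solid torus on the side away from the core;
\item for $\nu$ in the core, the union of $N_\nu$ with everything hanging from it is $M_\nu$ if $\nu$ is a node of $\Gamma$, and is $T^2\times I$ otherwise.
\end{itemize}

By Lemma \ref{le:min} and induction from the leaves, the rates in each hanging tree increase away from the core. Hence Lemma \ref{le:moves}(1) absorbs these trees, starting at the leaves. It also follows that every core vertex of rate $>1$ has a neighbor of smaller rate in the core. So the rates along a string have no interior local minimum, and they behave as claimed in Section \ref{sec:decomp}. Lemma \ref{le:moves}(2) now removes all interior vertices of strings except the interior maxima. What remains is the decomposition of Section \ref{sec:decomp}.

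The piece of a $\TT$-node has nonempty boundary. Either its base has positive genus, or it has at least three boundary components and exceptional fibers in total. Its fundamental group is therefore nonabelian, so it is neither a solid torus nor $T^2\times I$. The other thin pieces are special annular. Thus the weighted manifold is reduced.
\end{proof}

\section{Short loops}\label{sec:loops}

\begin{lemma}\label{le:loops}
Let $M$ be a weighted manifold. There are $c,C>0$ such that the following hold for all $x\in\widehat M\smallsetminus\{0\}$ near $0$.
\begin{enumerate}
\item Every loop at $x$ of length $L\le c\rho(x)$ contracts within distance $CL$ of $x$.
\item If no thin piece is a solid torus and $q(x)>1$, then the set $\{q>1\}\subset\widehat M\smallsetminus\{0\}$ contains a loop at $x$ of length $\le C\rho(x)$ which is not contractible in that set.
\end{enumerate}
\end{lemma}

\begin{proof}
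(1) Cover $M$ by finitely many compact sets, each in the interior of a region to which Lemma \ref{le:flat} applies. As regions take the enlarged collars $T^2\times[-1,2]$, with $\lambda=3-s$, and small coordinate boxes inside the pieces. Let $(y_1,y_2)$ be the image of $x$ in the corresponding chart. A displacement of size $c_0\rho(x)\le c_0r(x)$ changes $\log y_1$ by $O(c_0)$, and changes $y_2$ by at most $c_0\rho(x)$. So for a small fixed $c_0$, the image of the chart contains the euclidean ball of radius $c_0\rho(x)$ about $(y_1,y_2)$. For small $c$ our loop stays in this ball, and we contract it linearly.

(2) Write $x=(r,p)$. If $p$ lies in a collar, take the circle through $p$ on which $t$ and $s$ are constant. If $p$ lies in a thin piece, take a boundary circle of the component through $p$ of the fiber of $\theta$ in that piece, and join it to $p$ within the fiber. Such a circle exists because the piece has nonempty boundary. By compactness these loops can be chosen of bounded $g$-length. Since $q$ and $\theta$ are constant along them, their length at level $r$ is $O(\rho(x))$.

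No component of a fiber in a thin piece is a disc, since the piece would then be a solid torus. So a fiber $F$ of $\theta\colon Z\to S^1$ is glued along circles from surfaces none of which is a disc. By van Kampen's theorem, all boundary circles of these surfaces are essential in $F$. As $F$ is a fiber of a fibration over $S^1$, they are essential in $Z$.
\end{proof}

\begin{proposition}\label{prop:rho}
Let $M$ and $M'$ be weighted manifolds in which no thin piece is a solid torus. Let $h\colon(\widehat M,0)\to(\widehat M',0)$ be a bilipschitz homeomorphism. Then
\[
r'\circ h\asymp r,\qquad\rho'\circ h\asymp\rho,\qquad q'\circ h-q=O(1/|\log r|).
\]
\end{proposition}

\begin{proof}
The first estimate holds because $r\asymp d(\,\cdot\,,0)$. The third follows from the first two, since $q=\log\rho/\log r$.

Suppose the second fails. By symmetry we may assume that there are points $x_j\to0$ such that $\rho_j:=\rho(x_j)=o(\rho'(hx_j))$. Since $\rho'\le r'$, we also have $\rho_j=o(r(x_j))$. In particular $q(x_j)>1$ for large $j$. Let $\gamma_j$ be the loop at $x_j$ given by Lemma \ref{le:loops}(2).

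The loop $h\gamma_j$ has length $O(\rho_j)=o(\rho'(hx_j))$. By Lemma \ref{le:loops}(1) it contracts within distance $O(\rho_j)$ of $hx_j$. So $\gamma_j$ contracts within distance $O(\rho_j)$ of $x_j$. The functions $r$ and $\rho$ are $1$-Lipschitz, so throughout this contraction $\rho=O(\rho_j)$ and $r=(1+o(1))\,r(x_j)$. For large $j$ the contraction therefore takes place in $\{\rho<r\}=\{q>1\}$. This contradicts the choice of $\gamma_j$.
\end{proof}

A metric cone on the link is a model with $q\equiv1$. So Propositions \ref{prop:reduced} and \ref{prop:rho} already give the following criterion of \cite{BNP}.

\begin{corollary}
The germ $(X,0)$ is bilipschitz homeomorphic to a metric cone on its link if and only if it has no thin zone.\qed
\end{corollary}

\section{Invariance of the data}\label{sec:inv}

\begin{proposition}\label{prop:nec}
Reduced weighted manifolds with bilipschitz homeomorphic models are equivalent.
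\end{proposition}

\begin{proof}
Let $h\colon(\widehat M,0)\to(\widehat M',0)$ be a bilipschitz homeomorphism. If one of $q,q'$ is identically $1$, then so is the other by Proposition \ref{prop:rho}, and (T3) applies.

Otherwise let $1=a_0<\dots<a_k$ be all the rates occurring in $M$ or $M'$. Put $b_i=(a_{i-1}+a_i)/2$ for $1\le i\le k$, and choose $\delta>0$ with $6\delta<a_i-a_{i-1}$ for all $i$. Let $J$ range over the points $b_i$ and the closed intervals, bounded or not, into which they divide $\R$. Write $M_J=q^{-1}(J)$.

When $J$ is a point, $M_J$ is a union of \emph{level tori}. When $J$ is an interval, we call the components of $M_J$ \emph{blocks}. Each interval contains exactly one $a_i$. So a block is either a single piece of rate $a_i$ with parts of its collars attached, or a \emph{slab} $T^2\times I$ inside a collar, running from level $b_i$ to level $b_{i+1}$. All blocks are Seifert manifolds with nonempty boundary. We use the same notation for $M'$.

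\emph{Step 1: a homotopy equivalence respecting the blocks.} Let $\pr$ denote projection to the link. For a small $r_0$ put
\[
f(p)=\pr h(r_0,p),\qquad f'(p')=\pr h^{-1}(r_0,p').
\]
Sliding $h(r_0,p)$ radially to $(r_0,f(p))$ and applying $\pr\circ h^{-1}$ gives a homotopy $H_\tau$ from the identity to $f'f$. By Proposition \ref{prop:rho}, for $r_0$ small enough,
\[
|q'f-q|<\delta,\qquad|qf'-q'|<\delta,\qquad|qH_\tau-q|<2\delta .
\]
There is a similar homotopy for $ff'$.

Let $\beta\colon\R\to\R$ be the continuous function which equals $b_i$ on $[b_i-2\delta,b_i+2\delta]$, is the identity at distance $\ge3\delta$ from all the $b_i$, and is affine in between. Define $\kappa_\tau\colon M\to M$, changing only the coordinate $s$ in the collars, by
\[
q\circ\kappa_\tau=(1-\tau)q+\tau\,\beta\circ q,\qquad0\le\tau\le1 .
\]
Each $\kappa_\tau$ preserves $M_J$ and the preimage of the $\delta$-neighborhood of $J$. The map $\kappa=\kappa_1$ sends the preimage of the $2\delta$-neighborhood of $J$ into $M_J$. Define $\kappa'_\tau$ on $M'$ in the same way.

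Then $F=\kappa'f$ maps each $M_J$ to $M'_J$, and $F'=\kappa f'$ maps each $M'_J$ to $M_J$. The homotopies $\kappa f'\kappa'_\tau f$, $\kappa H_\tau$ and $\kappa_\tau$ give
\[
F'F\simeq\kappa f'f\simeq\kappa\simeq\mathrm{id},
\]
and each of them preserves every $M_J$. The same holds for $FF'$. Thus $F\colon M_J\to M'_J$ is a homotopy equivalence for every $J$.

\emph{Step 2: the decomposition and the rates.} By Step 1, $F$ induces bijections on level tori and on blocks, and is a homotopy equivalence on each of them. Deform $F$ to a homeomorphism on each level torus, and extend this deformation within the blocks. Then apply (T1) to each block. We obtain a homeomorphism $\Phi\colon M\to M'$, homotopic to $F$ through maps sending each $M_J$ to $M'_J$.

Since $M$ and $M'$ are reduced, the slabs are exactly the blocks homeomorphic to $T^2\times I$ whose boundary tori lie at different levels. So $\Phi$ matches slabs with slabs, and it matches the other blocks with blocks whose pieces have the same rate. Now cut each collar along its lowest level torus. These are the level tori whose lower adjacent block is not a slab, so $\Phi$ preserves them. Hence $\Phi$ preserves the decompositions and the rates.

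\emph{Step 3: the foliations.} With these cuts, a thin zone is a component $Z_0$ of $\{q\ge b_1\}$. Let $\gamma$ be a smooth loop in a fiber of $\theta|_{Z_0}$. By \eqref{eq:G}, the loop $\{r\}\times\gamma$ has length $O(r^{b_1}|\log r|)=o(r)$. Its image under $h$ also has length $o(r)$, and lies in the region where $q'>1$ and $r'\asymp r$. There $G'\ge r'^2d\theta'^2$. So the total variation of $\theta'$ along the image tends to $0$, and the degree of $\theta'$ on it is zero for small $r$.

The projections of these loops to $M'$ are homotopic in $\{q'>1\}$ to $f\gamma$, and hence to $\Phi\gamma$. Since loops in the fiber generate the kernel of $\theta_*\colon\pi_1(Z_0)\to\Z$, the homomorphism $(\theta'\circ\Phi)_*$ vanishes on this kernel. Both homomorphisms are nonzero, so they are proportional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{prop:reduced}, the data of a germ form a reduced weighted manifold whose model is bilipschitz homeomorphic to the germ. By Propositions \ref{prop:suff} and \ref{prop:nec}, two such models are bilipschitz homeomorphic if and only if the data are equivalent. The rates are rational by definition, and Lemma \ref{le:HP} shows that they are $\ge1$, with equality exactly on the thick zones. Adjacent pieces have different rates because $q$ is strictly monotone on each collar.
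\end{proof}

\begin{remark}
In \cite{BNP} the rates are introduced as the exponents of a bilipschitz model of $X$ built from the discriminant curve. By Lemma \ref{le:flat}, a model of that kind is the model of a reduced weighted manifold. Proposition \ref{prop:nec} therefore shows that its data agree with those of Section \ref{sec:decomp}.
\end{remark}

\section{An example}\label{sec:example}

We show that a string met by the generic polar curve need not carry a special annular piece. Let $X$ be defined by
\[
f=y^3-x^2z^2+z^4+x^7=0 .
\]
This singularity is Newton nondegenerate, so its graph is given by toric resolution \cite{Ok}. The two compact facets have weight vectors $(3,4,3)$ and $(6,14,15)$. The first gives the only $\LL$-node. The second gives a $\TT$-node with exceptional fibers of orders $2$ and $3$. The string between them is a single curve $E_0$, with weight vector $(1,2,2)$ and self-intersection $-9$.

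Consider a curve on a subdivision of this string, with weight vector $(w_x,w_y,w_z)$. Then $w_x$ is the smallest weight, and the weighted order of $f$ is $d=3w_y=2w_x+2w_z$. The form $dx\wedge dy/f_z$ has logarithmic order $w_x+w_y+w_z-d$ along the curve, and $f_x,f_y,f_z$ have orders $d-w_x$, $d-w_y$, $d-w_z$. So the order of $\JJ$ is the sum of the two smallest weights, and
\[
q=\min(w_y,w_z)/w_x .
\]
This increases strictly along the string from $1$ to $7/3$, and equals $2$ on $E_0$. Thus there is no special annular piece.

On the other hand, $E_0$ is parametrized by $y/x^2=t^2$, $z/x^2=t^3$. The function $(af_x+bf_y+cf_z)/x^4$ restricts on $E_0$ to $3bt^4-2ct^3$. So the generic polar curve meets $E_0$, at $t=2c/(3b)$, and the polar description in \cite[Section 10]{BNP} would insert a piece here. The inner metric does not detect such a piece. By Lemma \ref{le:moves}(2), it can be given any rate strictly between $1$ and $7/3$, or be omitted, without changing the bilipschitz type.

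\end{document}
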